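\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[cm]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\SN}{\mathbb S^N}
\newcommand{\Ps}{\mathscr P^s}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\title{Optimal partitions for the fractional $Q$-curvature on the sphere:\\ the full range of orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $O(m)\times O(n)$-invariant optimal partition problem for the fractional $Q$-curvature on $\SN$ has a solution for every $s\in(0,N/2)$. This was known for $s\in(1/2,1)$ and for integer $s$. For $s\in(0,1)$ we show that every optimal partition consists of finitely many smooth shells, and that the limit profiles of the associated competitive system have the optimal regularity $C^{0,s}$. Connectedness of the cells is a separate question in the nonlocal setting. We prove it for any number of cells when $s$ is close to a positive integer, and for two cells and all $s\in(0,1)$ when $m=n$.

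\medskip
\noindent\textbf{Mathematics Subject Classification:} 35R11, 49Q10 (primary), 35B33, 35R35, 58J70 (secondary).

\medskip
\noindent\textbf{Keywords:} Conformal fractional Laplacian, optimal partition, phase separation, free boundary, higher-order nonlocal operator.
\end{abstract}

\section{Introduction}

\paragraph{The fractional $Q$-curvature equation.}
Let $N\geq3$, $s\in(0,N/2)$ and $p:=2N/(N-2s)$. The conformal fractional Laplacian of the round sphere is
\begin{equation}\label{symbol}
\Ps:=\varphi(-\Delta_g),\qquad \varphi(\lambda):=\frac{\Gamma(\frac12+s+\sqrt{\lambda+\lambda_0})}{\Gamma(\frac12-s+\sqrt{\lambda+\lambda_0})},\qquad \lambda_0:=\frac{(N-1)^2}{4}.
\end{equation}
Positive solutions of $\Ps u=|u|^{p-2}u$ describe the conformal metrics of constant fractional $Q$-curvature, see \cite{Gon}. We endow $H^s(\SN)$ with the scalar product $\langle u,v\rangle:=\int u\Ps v$ and its norm $\|\cdot\|$, and we write $|\cdot|_r$ for the norm of $L^r(\SN)$.

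\paragraph{The optimal partition problem.}
Fix $\ell\geq2$ and $G:=O(m)\times O(n)$, where $m,n\geq2$ and $m+n=N+1$. Throughout, \emph{invariant} means $G$-invariant. For a nonempty invariant open set $U\subset\SN$, let $\cH(U)$ be the space of invariant functions in the closure of $C_c^\infty(U)$ in $H^s(\SN)$, and let
\[
c_U:=\inf\Big\{\frac sN|u|_p^p\;:\;u\in\cH(U)\smallsetminus\{0\},\ \ \Ps u=|u|^{p-2}u\text{ in }U\Big\}.
\]
Functions attaining $c_U$ are called \emph{least energy solutions in $U$}. Let $\mathcal P_\ell$ be the set of families of $\ell$ pairwise disjoint, nonempty, invariant open sets, called \emph{cells}. An \emph{optimal partition} is a family attaining
\begin{equation}\label{OP}
\inf_{\{U_1,\dots,U_\ell\}\in\mathcal P_\ell}\ \sum_{i=1}^\ell c_{U_i}.
\end{equation}
Optimal partitions were obtained by Clapp, Saldaña and Szulkin \cite{CSS} for $s=1$, by Clapp, Fernández and Saldaña \cite{ClFS} for $s\in\mathbb N$, and by Chang-Lara, Fernández and Saldaña \cite[Theorem 1.2]{CFS} for $s\in(1/2,1)$. The range $s\in(0,1/2]$ and the noninteger orders $s>1$ are posed as open questions in \cite{CFS}. We prove existence in both.

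The orbits of $G$ are the level sets of $\theta(x,y):=\arcsin|y|\in[0,\pi/2]$, where $(x,y)\in\SN\subset\R^m\times\R^n$. Given $K\geq2$ and $0<a_1<\dots<a_{K-1}<\pi/2$, we call the sets
\[
S_1=\{\theta<a_1\},\qquad S_j=\{a_{j-1}<\theta<a_j\}\quad(1<j<K),\qquad S_K=\{\theta>a_{K-1}\}
\]
\emph{shells}, and we say that they form a \emph{chain of length $K$}. They are diffeomorphic to $\mathbb S^{m-1}\times\mathbb B^n$, $\mathbb S^{m-1}\times\mathbb S^{n-1}\times(0,1)$ and $\mathbb B^m\times\mathbb S^{n-1}$, respectively. Consecutive shells meet along a copy of $\mathbb S^{m-1}\times\mathbb S^{n-1}$. Removing a closed set of zero capacity from a cell does not change its cost, so we describe the shape of $U^\circ:=\inte\overline U$ rather than that of $U$.

\begin{theorem}\label{T1}
Let $s\in(0,N/2)$ and $\ell\geq2$.
\begin{itemize}
\item[$(i)$] There is an optimal partition. If $\{U_1,\dots,U_\ell\}$ is optimal, then so is $\{U_1^\circ,\dots,U_\ell^\circ\}$, and $\overline{U_1\cup\dots\cup U_\ell}=\SN$.
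\item[$(ii)$] Let $s\in(0,1)$ and let $\{U_1,\dots,U_\ell\}$ be optimal. Then there is a chain of finite length $K\geq\ell$ such that each $U_i^\circ$ is a union of shells of the chain, and consecutive shells lie in different cells. In particular, the sets $U_i^\circ$ are smooth. Every least energy solution in $U_i$ belongs to $C^{0,s}(\SN)$, and to no $C^{0,\alpha}(\SN)$ with $\alpha>s$.
\end{itemize}
\end{theorem}

For $s\in(0,1)$, part $(i)$ holds for every closed subgroup of $O(N+1)$ without finite orbits, see Remark \ref{groups}. For $s=1$, such general symmetries are treated in \cite{CP}.

\paragraph{Connectedness of the cells.}
Theorem 1.2 in \cite{CFS} also asserts that the cells are connected, that is, $K=\ell$. In \cite[Theorem 7.2]{CFS} this is deduced from the strict monotonicity of $U\mapsto c_U$. The deduction is valid for a local operator, because then $c_{A\cup B}=\min\{c_A,c_B\}$ for disjoint $A$ and $B$, so that an additional component is of no use to a cell. For $s\notin\mathbb N$ one has instead
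\[
c_{A\cup B}<\min\{c_A,c_B\}
\]
(Lemma \ref{basic}), and monotonicity does not exclude cells with several components. We have not been able to complete that step of \cite{CFS}, and we do not use it. We prove the following by other means.

\begin{theorem}\label{T2}
There is $\eps=\eps(m,n,\ell)>0$ such that, in each of the cases
\begin{itemize}
\item[$(a)$] $|s-k|<\eps$ for some integer $1\leq k<N/2$,
\item[$(b)$] $s\in(0,1)$, $\ell=2$ and $m=n$,
\end{itemize}
the sets $U_1^\circ,\dots,U_\ell^\circ$ form, after relabeling, a chain of length $\ell$ whenever $\{U_1,\dots,U_\ell\}$ is optimal. Moreover, for all $s\in(0,N/2)$ and all $m,n,\ell$, the infimum \eqref{OP} restricted to partitions with connected cells is attained by a chain of length $\ell$.
\end{theorem}

\paragraph{Phase separation.}
Following an idea from \cite{CTV}, the partitions in \cite{CSS,ClFS,CFS} are constructed from the competitive system
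\begin{equation}\label{system}
\Ps u_i=|u_i|^{p-2}u_i+\sum_{j\neq i}\eta_{ij}b_{ij}|u_j|^{a_{ij}}|u_i|^{b_{ij}-2}u_i,\qquad u_i\in\cH:=\cH(\SN),\quad i=1,\dots,\ell,
\end{equation}
with $\eta_{ij}=\eta_{ji}<0$, $a_{ij}=b_{ji}>1$ and $a_{ij}+b_{ij}=p$. A \emph{least energy solution} of \eqref{system} is a solution that minimizes $\frac sN\sum_i\|u_i\|^2$ on the Nehari set
\[
\mathcal N_\eta:=\Big\{u\in(\cH\smallsetminus\{0\})^\ell:\ \|u_i\|^2=|u_i|_p^p+\sum_{j\neq i}\eta_{ij}b_{ij}\int|u_j|^{a_{ij}}|u_i|^{b_{ij}}\ \text{ for all }i\Big\}.
\]
Such solutions exist for all $s\in(0,1)$ by \cite[Proposition 6.5]{CFS}. The next result removes the restriction on $s$ from the convergence statement in \cite[Theorem 1.4]{CFS}.

\begin{theorem}\label{T3}
Let $s\in(0,N/2)$, and let $u^\nu$ be least energy solutions of \eqref{system} with $\eta_{ij}=\eta_{ij}^\nu\to-\infty$. Along a subsequence, $u_i^\nu\to u_i$ strongly in $H^s(\SN)$, the sets $U_i:=\inte\supp u_i$ form an optimal partition, and $u_i$ is a least energy solution in $U_i$. If $s\in(0,1)$, then $u_i\in C^{0,s}(\SN)$ and $U_i=\{u_i\neq0\}$.
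\end{theorem}

\paragraph{Regularity from minimality.}
The argument in \cite{CFS} uses that invariant $H^s$-functions are continuous away from the singular orbits, which is false for $s\leq1/2$. We work with minimizers of a relaxed problem and obtain continuity from a De Giorgi iteration. Its conclusion resembles the clean-up lemma of \cite{CKL}, and it is complemented by a nondegeneracy estimate in the spirit of \cite{AC}. An Almgren formula and a blow-up, as in Federer's dimension reduction, then show that the interfaces cannot accumulate, even at a singular orbit.

The closest earlier work for this part is that of Tortone and Zilio \cite{TZ}, which is suggested in \cite{CFS} as a possible route. They use Almgren formulas to prove openness and $C^{0,s}$ regularity for partitions minimizing sums of fractional eigenvalues. For $s=1/2$ the free boundary is studied in \cite{DST}. Our frequency function is the one used in \cite{TZ}.

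For $s>1$ truncations are not available. Existence then rests on Netrusov's spectral synthesis theorem. For Theorem \ref{T2}$(a)$ we show that secondary components in a layer of width $\delta$ save an energy of order at most $|s-k|^2\delta$, whereas giving the layer to a neighbor saves an energy of order $\delta$.

\medskip
Two questions are not settled here: whether the cells are connected for all $s,m,n,\ell$, which we expect, and whether they have finitely many components when $s>1$ is far from the integers.

Sections \ref{sec:op} and \ref{sec:sym} collect facts about the operator and about invariant functions. Section \ref{sec:var} introduces the relaxed problem. Section \ref{sec:reg} contains the regularity theory for $s<1$, and Section \ref{sec:conn} deals with connectedness. The three theorems are deduced in Section \ref{sec:final}. The appendix contains a positivity lemma for integer orders.

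\section{Fractional Laplacians}\label{sec:op}

We use the following standard facts, see \cite{Bec,Gon}. Let $\sigma$ be the stereographic projection from any point, and let $\psi(x):=(2/(1+|x|^2))^{(N-2s)/2}$. The map $\iota u:=\psi\,(u\circ\sigma^{-1})$ is an isometry from $H^s(\SN)$ onto $\dot H^s(\R^N)$ and from $L^p(\SN)$ onto $L^p(\R^N)$, and
\begin{equation}\label{conf}
(\Ps u)\circ\sigma^{-1}=\psi^{1-p}(-\Delta)^s\iota u .
\end{equation}
The inverse of $\Ps$ has the kernel $\kappa_{N,s}|z-\zeta|^{2s-N}$, with $\kappa_{N,s}>0$. For functions with disjoint supports,
\begin{equation}\label{offdiag}
\langle u,v\rangle=-c_{N,s}\iint\frac{u(z)v(\zeta)}{|z-\zeta|^{N+2s}},\qquad c_{N,s}:=-\frac{4^s\Gamma(N/2+s)}{\pi^{N/2}\Gamma(-s)} .
\end{equation}
Note that $c_{N,s}=O(|s-k|)$ near a positive integer $k$. If $s\in(0,1)$, then $c_{N,s}>0$ and
\begin{equation}\label{gagl}
\|u\|^2=\frac{c_{N,s}}2\iint\frac{(u(z)-u(\zeta))^2}{|z-\zeta|^{N+2s}}+\varphi(0)|u|_2^2 .
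\end{equation}
We also need the unique continuation property \cite[Theorem 1.2]{CMR}: if $s>0$ is not an integer, $v\in H^s(\R^N)$, and $v=(-\Delta)^sv=0$ on a nonempty open set, then $v=0$.

\begin{lemma}\label{flow}
Let $\Phi_t$ be the flow of a smooth vector field $Z$ on $\SN$, and let $u\in H^s(\SN)$. Then $t\mapsto\|u\circ\Phi_t\|^2$ and $t\mapsto|u\circ\Phi_t|_p^p$ are of class $C^2$. For $|t|\leq1$ their first two derivatives are bounded by $C\|u\|^2$ and $C|u|_p^p$, respectively, with $C=C(Z)$ locally uniform in $s$. Their first derivatives at $t=0$ are continuous linear functionals of $Z$.
\end{lemma}

\begin{proof}
For smooth $u$ and $u_t:=u\circ\Phi_t$, we have $\frac d{dt}\int u_tAu_t=\int u_t\big([A,Z]-(\operatorname{div}Z)A\big)u_t$. If $A$ is a pseudodifferential operator of order $2s$, then so is the operator on the right. By \eqref{conf}, $\Ps$ is such an operator, with symbol estimates locally uniform in $s$. Apply the identity twice and use density. For the $L^p$-norm, change variables.
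\end{proof}

\begin{lemma}\label{interior}
Let $T'\Subset T\subset\SN$ be open, $\varrho>N/(2s)$ and $W\in L^\varrho(T)$. If $u\in H^s(\SN)$ solves $\Ps u=Wu$ in $T$, then $\|u\|_{C^{0,\alpha}(T')}\leq C\|u\|$. The constants $\alpha,C>0$ depend on $T$, $T'$, $\varrho$ and a bound for $W$ in $L^\varrho$, and they are locally uniform in $s\in(N/(2\varrho),N/2)$.
\end{lemma}

\begin{proof}
For $\eta\in C_c^\infty(T)$ write $u=(\Ps)^{-1}(\eta Wu)+(\Ps)^{-1}((1-\eta)\Ps u)$. The second term is smooth in the interior of $\{\eta=1\}$, with local bounds in terms of $\|u\|$. If $u\in L^r_{\rm loc}(T)$ with $r\geq p$, the inequalities of Hölder and Young show that the first term lies in $L^{\tilde r}$ whenever $\frac1{\tilde r}>\frac1r-(\frac{2s}N-\frac1\varrho)$. After finitely many steps $u$ is locally bounded. The first term is then the Riesz potential of an $L^\varrho$-function, which is Hölder continuous.
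\end{proof}

\section{Spaces with symmetries}\label{sec:sym}

Averaging over $G$ shows that invariant test functions are dense in $\cH(U)$. It also shows that an invariant equation or inequality need only be tested with invariant functions. We use both facts without further mention.

Let $\cZ:=\{\theta=0\}\cup\{\theta=\pi/2\}$. Outside $\cZ$ we have $|\nabla\theta|=1$, and $\theta$ pushes the volume forward to $w(\theta)\,d\theta$, where $w$ is a multiple of $\cos^{m-1}\theta\,\sin^{n-1}\theta$. We regard $u\in\cH$ also as a function of $\theta$. It belongs to $H^s_{\rm loc}(0,\pi/2)$, so it is continuous outside $\cZ$ if $s>1/2$. For fixed $t<\pi/2$, the elements of $\cH$ supported in $\{\theta\leq t\}$ correspond to radial functions of $y$ in $H^s(\R^n)$, with equivalent norms.

The first lemma goes back to \cite{HV}.

\begin{lemma}\label{compact}
The embedding $\cH\hookrightarrow L^r(\SN)$ is compact if $1\leq r<\infty$ and $\frac1r>\frac12-\frac s{N-1}$. This includes some $r>p$.
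\end{lemma}

\begin{proof}
No orbit is finite, so near each point some Killing field generated by $G$ does not vanish. In flow-box coordinates for this field, invariant functions depend on $N-1$ variables only. Apply the Rellich--Kondrachov theorem in dimension $N-1$.
\end{proof}

\begin{lemma}\label{synthesis}
Let $u\in\cH\smallsetminus\{0\}$.
\begin{itemize}
\item[$(i)$] If $S$ is a shell and $\supp u\subset\overline S$, then $u\in\cH(S)$.
\item[$(ii)$] If $s>1/2$, then $u\in\cH(\inte\supp u)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$, push the support into $S$ with a flow and mollify.

For $(ii)$ we use Netrusov's theorem \cite[Theorem 10.1.1]{AH}. It states that, for closed $F\subset\R^d$, a function $v\in H^s(\R^d)$ lies in the closure of $C_c^\infty(\R^d\smallsetminus F)$ if and only if
\begin{equation}\label{netrusov}
D^\beta v=0\ \text{ on $F$, outside a set of zero $(s-|\beta|,2)$-capacity, for all }|\beta|<s .
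\end{equation}
Here $D^\beta v$ is evaluated at its Lebesgue points, whose complement has zero $(s-|\beta|,2)$-capacity \cite[Theorem 6.2.1]{AH}. Let $O$ be an invariant open set on which $u=0$. We show that $u$ is a limit of smooth functions vanishing near $\overline O$. The choice $O=\SN\smallsetminus\supp u$ then gives $(ii)$.

Suppose first that $u$ vanishes near $\cZ$, so that $u\in H^s(\R)$ as a function of $\theta$. The set $F:=\theta(\overline O)$ has no isolated points, and $u=0$ on $F$ by continuity. For $1\leq j<s$ the function $u^{(j-1)}$ is absolutely continuous, so it also vanishes on $F$. At a Lebesgue point $t\in F$ of $u^{(j)}$ it is differentiable with derivative $u^{(j)}(t)$, and difference quotients along $F$ give $u^{(j)}(t)=0$. Thus \eqref{netrusov} holds with $d=1$, which proves the claim in this case.

In general, by a partition of unity and by symmetry, we may assume that $u$ vanishes near $\{\theta=\pi/2\}$, and we regard it as an element of $H^s(\R^n)$. Let $F\subset\R^n$ be the projection of $\overline O$. Apply the first case to $\eta u$, for invariant cutoffs $\eta$ vanishing near $\cZ$. The necessity of \eqref{netrusov} then shows that $u$ satisfies \eqref{netrusov} on $F\smallsetminus\{0\}$. Suppose that $0\in F$. If $s-|\beta|>n/2$, then $D^\beta u$ is continuous and hence vanishes at $0$. Otherwise $\{0\}$ has zero $(s-|\beta|,2)$-capacity. So \eqref{netrusov} holds on $F$.
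\end{proof}

\begin{lemma}\label{hardy}
Let $k\geq1$ be an integer with $k<N/2$, and let $|s-k|\leq1/4$. Let the shell $S$ be a component of an invariant open set $U$, and put $d:=\dist(\cdot,\partial S)$. For $u\in\cH(U)$ we have $1_Su\in\cH(S)$, $u-1_Su\in\cH(U\smallsetminus S)$, and
\[
\int u^2d^{-2s}+\|1_Su\|^2\leq C\|u\|^2 .
\]
The constant is independent of $s$ and $U$. It stays bounded as long as the orbits forming $\partial S$ stay away from each other and from $\cZ$.
\end{lemma}

\begin{proof}
After localization this is a statement on the line. The closure of $C_c^\infty(\R\smallsetminus\{0\})$ in $H^s(\R)$ is $X^s:=\{v:v(0)=\dots=v^{(k-1)}(0)=0\}$. Since $s-\frac12\notin\mathbb Z$, the maps $v\mapsto|t|^{-s}v\in L^2(\R)$ and $v\mapsto1_{\{t>0\}}v\in H^s(\R)$ are bounded on $X^s$, see \cite[Chapter 1, Section 11]{LM}. One projection, independent of $s$, maps $H^s(\R)$ onto $X^s$ for all these $s$. Interpolation between $s=k\pm\frac14$ therefore gives uniform bounds.
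\end{proof}

\section{Variational problems with symmetries}\label{sec:var}

Put $q:=N/(2s)>1$ and, for $u\in\cH\smallsetminus\{0\}$,
\[
J(u):=\frac12\|u\|^2-\frac1p|u|_p^p,\qquad \cC(u):=\max_{t>0}J(tu)=\frac sN\big(\|u\|^2\big)^q\big(|u|_p^p\big)^{1-q}.
\]
We call $u$ \emph{normalized} if $\|u\|^2=|u|_p^p$. In that case $\cC(u)=J(u)=\frac sN\|u\|^2$ and $\cC'(u)=J'(u)$. An $\ell$-tuple is \emph{segregated} if $u_iu_j=0$ a.e.\ for $i\neq j$. The relaxed problem is
\[
c_*:=\inf\Big\{\sum_{i=1}^\ell\cC(u_i)\;:\;u\in(\cH\smallsetminus\{0\})^\ell\text{ is segregated}\Big\}.
\]
By a \emph{minimizer} we always mean a tuple $u$ that attains $c_*$ and has normalized components. Its \emph{cells} are the sets $U_i(u):=\inte\supp u_i$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[$(i)$] $c_U=\min\{\cC(u):u\in\cH(U)\smallsetminus\{0\}\}$. Minimizers exist, and $c_*$ is at most the infimum \eqref{OP}.
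\item[$(ii)$] Let $U\subset U'$ be invariant open sets with $U'\smallsetminus\overline U\neq\emptyset$. If $s\notin\mathbb N$, or if $U'$ is a shell, then $c_{U'}<c_U$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Normalized minimizing sequences are bounded in $\cH$ and, by the Sobolev inequality, bounded away from zero in $L^p$. By Lemma \ref{compact}, both minima are attained. A normalized minimum point of $\cC$ on $\cH(U)$ solves the equation in $U$, and every nontrivial solution is normalized. This gives the formula for $c_U$, and the last assertion follows from it.

$(ii)$ Otherwise a least energy solution $u$ in $U$ also solves the equation in $U'$, so $u=\Ps u=0$ on $U'\smallsetminus\overline U$. If $s\notin\mathbb N$, we project from a point of this set, and unique continuation gives $u=0$. If $s\in\mathbb N$, then $u$ solves an ordinary differential equation on the interval $\theta(U'\smallsetminus\cZ)$ and vanishes on a subinterval, so again $u=0$.
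\end{proof}

\begin{lemma}\label{chains}
The infimum \eqref{OP} restricted to connected cells is attained by a family of shells, and every family of shells attaining it is a chain.
\end{lemma}

\begin{proof}
If the cells $U_i$ are connected, the sets $U_i^\circ$ are disjoint shells. So there is a minimizing sequence of families of shells, and we may assume that the endpoints of their $\theta$-intervals converge. The least energy solutions converge, along a subsequence, weakly in $\cH$ and strongly in $L^p$ to nonzero functions supported over the limit intervals. These intervals are therefore nondegenerate, and by Lemma \ref{synthesis}$(i)$ the corresponding shells attain the infimum. If disjoint shells do not form a chain, one of them can be enlarged, which lowers the cost by Lemma \ref{basic}$(ii)$.
\end{proof}

\begin{proposition}\label{high}
Let $s\in(1/2,N/2)$ and let $u$ be a minimizer. Then $u_i\in\cH(U_i(u))$, and the cells of $u$ form an optimal partition. If $s\in\mathbb N$, they form a chain.
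\end{proposition}

\begin{proof}
The sets $\{u_i\neq0\}\smallsetminus\cZ$ are open, nonempty and disjoint. The same is then true of the interiors $U_i(u)$ of their closures. By Lemma \ref{synthesis}$(ii)$ we have $u_i\in\cH(U_i(u))$, so $\sum_ic_{U_i(u)}\leq c_*$. Hence the partition is optimal and each $u_i$ is a least energy solution.

If $s\in\mathbb N$, the restriction of $u_i$ to a component of $U_i(u)$ is again a nontrivial solution. Since $u_i$ has least energy, there is only one component. It is a shell, because it is the interior of a closed set. Now apply Lemma \ref{chains}.
\end{proof}

\section{Regularity properties of minimizers for $s<1$}\label{sec:reg}

In this section $s\in(0,1)$ and $u$ is a fixed minimizer. Constants $c,C>0$ may depend on $u$, but not on the points and radii considered. By \eqref{gagl}, passing to $|u_i|$ strictly lowers the norm if $u_i$ changes sign. So we may assume that $u_i\geq0$.

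\subsection{Continuity}

\begin{lemma}\label{quasi}
For all $\eta\in C^\infty(\SN)$ and $0\leq\phi\in H^s(\SN)$,
\begin{equation}\label{EL}
\langle u_i,\eta u_i\rangle=\int\eta u_i^p,\qquad \langle u_i,\phi\rangle\leq\int u_i^{p-1}\phi .
\end{equation}
Moreover, $u_i\in L^\infty(\SN)$, and every segregated $\tilde u\in\cH^\ell$ satisfies
\begin{equation}\label{qm}
\sum_i\big(\|u_i\|^2-\|\tilde u_i\|^2\big)_+\leq C\sum_i\Big[\big(\|\tilde u_i\|^2-\|u_i\|^2\big)_++\big(|u_i|_p^p-|\tilde u_i|_p^p\big)_+\Big].
\end{equation}
\end{lemma}

\begin{proof}
For invariant $\eta$ and $\phi$, replacing $u_i$ by $(1+t\eta)u_i$, or by $(u_i-t\phi)_+$ with $t>0$, preserves segregation. Since $\|(u_i-t\phi)_+\|\leq\|u_i-t\phi\|$, differentiation at $t=0$ gives \eqref{EL}. Hence $0\leq u_i\leq(\Ps)^{-1}(Wu_i)$ with $W:=u_i^{p-2}$. By Lemma \ref{compact}, $W\in L^\varrho$ for some $\varrho>N/(2s)$, and the iteration in Lemma \ref{interior} shows that $u_i$ is bounded.

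Let $M_i:=\|u_i\|^2$, let $\alpha_i\in[0,M_i]$ be the $i$-th term on the left of \eqref{qm}, and let $b$ be the sum on the right. If $b\geq\frac12\min_iM_i$, the inequality is trivial. Otherwise $\tilde u_i\neq0$ and, since $q>1$,
\[
\tfrac Ns\,\cC(\tilde u_i)\leq(M_i-\alpha_i+b)^q(M_i-b)^{1-q}\leq(M_i-\alpha_i)^qM_i^{1-q}+Cb\leq M_i-\alpha_i+Cb .
\]
Sum over $i$ and use minimality.
\end{proof}

Let $\mathsf u:=\sum_iu_i$. For $z\in\SN$ and $0<r\leq1/10$ we measure the size of $u$ at scale $r$ by
\[
\tau(z,r):=r^{2s}\int_{\SN}\frac{\mathsf u(\zeta)}{(r+|z-\zeta|)^{N+2s}}\,d\zeta .
\]
Clearly $cr^{2s}\leq\tau(z,r)\leq C$. Also, $\tau(z',r')$ is comparable to $\tau(z,r)$ if $r'$ is comparable to $r$ and $\dist(z',Gz)\leq Cr$.

Given $z$, take the stereographic projection with $\sigma(z)=0$. Let $v_i:=\iota u_i$, and let $V_i(x,y):=(\mathsf P_y*v_i)(x)$ be its extension \cite{CS} to $\R^N\times(0,\infty)$. Here $\mathsf P_y$ is the probability density proportional to $y^{2s}(|x|^2+y^2)^{-N/2-s}$.

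\begin{lemma}\label{usc}
Each $u_i$ has an upper semicontinuous representative for which every point is a Lebesgue point. Moreover, $\mathsf u(z)\leq C\tau(z,r)$. For $|(x,y)|\leq r$ we have $\sum_iV_i(x,y)\leq C\tau(z,r)$, and $\sum_iV_i(x,y)\geq c\,\tau(z,r)$ if also $y\geq r/2$.
\end{lemma}

\begin{proof}
Recall that $\mathsf P_y=(-\Delta)^s\Gamma_y$, where $\Gamma_y(x):=\kappa_{N,s}(|x|^2+y^2)^{s-N/2}$, see \cite[Appendix A]{CFS}. For $y<y'$ the function $\Gamma_y-\Gamma_{y'}$ is positive and, by scaling, its integral is a finite multiple of $y'^{2s}-y^{2s}$. By Lemma \ref{quasi}, $(-\Delta)^sv_i\leq C$. Testing with translates of $\Gamma_y-\Gamma_{y'}$, we find that
\begin{equation}\label{mono}
y\mapsto V_i(x,y)+Cy^{2s}\quad\text{is nondecreasing.}
\end{equation}
Thus $v_i(x):=\lim_{y\to0}V_i(x,y)$ exists everywhere and is upper semicontinuous. The $\mathsf P_y$-averages around $x$ of both $v_i-v_i(x)$ and $(v_i-v_i(x))_+$ tend to zero, so $x$ is a Lebesgue point. In particular, the representative of $u_i$ is invariant and independent of the projection.

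A change of variables shows that $\sum_iV_i(x,y)$ is comparable to $\tau(z,r)$ for $|x|\leq r$ and $r/2\leq y\leq r$. The remaining bounds follow from \eqref{mono} and $r^{2s}\leq C\tau(z,r)$.
\end{proof}

We now fix $z$ and $r$, and write $\tau:=\tau(z,r)$ and $T_\rho:=\{\dist(\cdot,Gz)<\rho\}$. Let $z_1,\dots,z_L$ be a maximal $r$-separated subset of $Gz$. The geodesic balls $B_{3r}(z_j)$ cover $T_{2r}$ with bounded overlap, and each is the image of $B_{3r}(z)$ under an element of $G$. So $|T_r|$ and $|T_{2r}|$ are comparable to $Lr^N$, and $\int_{T_{2r}}F\leq L\int_{B_{3r}(z)}F$ for invariant $F\geq0$. For the same reason, the Sobolev inequality on $B_{3r}(z)$ gives
\begin{equation}\label{sob}
\big(L^{-1}|\phi|_p^p\big)^{2/p}\leq CL^{-1}\big(\|\phi\|^2+r^{-2s}|\phi|_2^2\big)\qquad\text{if $\phi\in\cH$ vanishes outside }T_{2r}.
\end{equation}

For $r\leq\rho<\rho'\leq2r$, mollification with a zonal kernel yields a smooth invariant function $\eta_{\rho,\rho'}$ with $1_{T_\rho}\leq\eta_{\rho,\rho'}\leq1_{T_{\rho'}}$ and $|\nabla^j\eta_{\rho,\rho'}|\leq C(\rho'-\rho)^{-j}$ for $j=1,2$. Then $|\Ps\eta_{\rho,\rho'}|\leq C(\rho'-\rho)^{-2s}$. We claim that $\chi:=1-\eta_{\rho,\rho'}$ satisfies
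\begin{equation}\label{cut}
\big(\|\chi u_i\|^2-\|u_i\|^2\big)_++|u_i|_p^p-|\chi u_i|_p^p\leq C\Big(\frac r{\rho'-\rho}\Big)^2\tau r^{-2s}\int_{T_{\rho'}}u_i .
\end{equation}
Indeed, by \eqref{gagl} and \eqref{EL},
\[
\|\chi u_i\|^2=\int\chi^2u_i^p+\frac{c_{N,s}}2\iint\frac{(\chi(z')-\chi(\zeta))^2u_i(z')u_i(\zeta)}{|z'-\zeta|^{N+2s}} .
\]
The first term is at most $\|u_i\|^2$. In the second we may assume by symmetry that $z'\in T_{\rho'}$. To estimate the integral in $\zeta$, we use $u_i\leq C\tau$ and the gradient bound where $|z'-\zeta|<r$, and the definition of $\tau(z',r)$ elsewhere. Finally, $u_i^p\leq C\tau u_i$ on $T_{2r}$. This proves \eqref{cut}.

\begin{lemma}\label{degiorgi}
For each $\lambda\in(0,1]$ there is $\eps_\lambda>0$ with the following property. If $|\{u_i<\lambda\tau(z,r)\}\cap B_{3r}(z)|\leq\eps_\lambda r^N$, then $u_i\geq\frac\lambda2\tau(z,r)$ in $B_r(z)$.
\end{lemma}

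\begin{proof}
Say $i=1$. For $j\geq0$ put
\[
r_j:=r(1+2^{-j}),\qquad \bar r_j:=\tfrac12(r_j+r_{j+1}),\qquad h_j:=\tfrac12\lambda\tau(1+2^{-j}),\qquad A_j:=\{u_1<h_j\}\cap T_{r_j}.
\]
Let $\eta:=\eta_{r_{j+1},\bar r_j}$, $\chi:=1-\eta_{\bar r_j,r_j}$ and $\phi:=(h_j\eta-u_1)_+$. Then $0\leq\phi\leq\tau1_{A_j}$ and $\phi\chi=0$, so $\tilde u:=(u_1+\phi,\chi u_2,\dots,\chi u_\ell)$ is segregated. By \eqref{gagl}, $\langle h_j\eta-u_1,\phi\rangle\geq\|\phi\|^2$. Hence
\[
\|u_1\|^2-\|\tilde u_1\|^2=-2\langle u_1,\phi\rangle-\|\phi\|^2\geq\|\phi\|^2-2h_j\int\phi\,\Ps\eta\geq\|\phi\|^2-C4^j\tau^2r^{-2s}|A_j| .
\]
For $i\neq1$, segregation gives $u_i\leq C\tau1_{A_j}$ a.e.\ in $T_{r_j}$. So, if the left-hand side above is positive, \eqref{qm} and \eqref{cut} bound it by $C4^j\tau^2r^{-2s}|A_j|$. In any case,
\[
\|\phi\|^2+r^{-2s}|\phi|_2^2\leq C4^j\tau^2r^{-2s}|A_j| .
\]
On $A_{j+1}$ we have $\phi\geq2^{-j-2}\lambda\tau$. By \eqref{sob}, the numbers $Y_j:=|A_j|/(Lr^N)$ satisfy
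\[
Y_{j+1}\leq\big(C\lambda^{-2}16^jY_j\big)^{p/2},\qquad Y_0\leq\eps_\lambda .
\]
Since $p>2$, we get $Y_j\to0$ if $\eps_\lambda$ is small. Thus $u_1\geq\lambda\tau/2$ a.e.\ in $T_r$, and hence everywhere in $T_r$ by Lemma \ref{usc}.
\end{proof}

\begin{proposition}\label{cont}
Each $u_i$ is continuous, $U_i(u)=\{u_i>0\}$, and $u_i\in\cH(U_i(u))$. The cells of $u$ form an optimal partition.
\end{proposition}

\begin{proof}
Let $u_i(z)>0$, and choose $\lambda$ with $\lambda\tau(z,r)\leq u_i(z)/2$ for all $r$. As $z$ is a Lebesgue point, Lemma \ref{degiorgi} applies for small $r$. So the sets $\{u_i>0\}$ are open, and therefore disjoint. By minimality, $u_i$ solves the equation in $\{u_i>0\}$, and it is continuous there by Lemma \ref{interior}. At its zeros it is continuous because it is nonnegative and upper semicontinuous. The functions $(u_i-t)_+$ have compact support in $\{u_i>0\}$ and converge weakly to $u_i$ as $t\downarrow0$. Hence $u_i\in\cH(\{u_i>0\})$, and these sets form an optimal partition.

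The other components vanish in $U_i(u)$, so $\Ps u_i=u_i^{p-1}\geq0$ there. By the strong maximum principle, $u_i>0$ in $U_i(u)$.
\end{proof}

\subsection{Finiteness of the free boundary}

\begin{lemma}\label{nondeg}
There is $\eps_0>0$ such that $\int_{B_{3r}(z)}\mathsf u\geq\eps_0\,\tau(z,r)r^N$ for all $z$ and $r$.
\end{lemma}

\begin{proof}
Suppose that $\int_{B_{3r}(z)}\mathsf u\leq\eps\tau r^N$ with $\eps$ small. Let $\eta:=\eta_{r,3r/2}$ and $\chi:=1-\eta_{3r/2,2r}$. For $z'\in T_r$,
\[
\int_{T_{2r}}\frac{\mathsf u(\zeta)\,d\zeta}{(r+|z'-\zeta|)^{N+2s}}\leq C\eps\tau\sum_{j=1}^L\frac{r^N}{(r+|z'-z_j|)^{N+2s}}\leq C\eps\tau r^{-2s},
\]
while the integral over all of $\SN$ is at least $c\tau r^{-2s}$. Since $\eta\chi=0$, \eqref{gagl} gives
\[
-\sum_i\langle\chi u_i,\eta\rangle=c_{N,s}\iint\frac{\eta(z')\,(\chi\mathsf u)(\zeta)}{|z'-\zeta|^{N+2s}}\geq c\tau Lr^{N-2s}.
\]
Also $\|\eta\|^2\leq CLr^{N-2s}$. So, for some $i$ and some $t>0$,
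\[
\|\chi u_i+t\eta\|^2\leq\|\chi u_i\|^2-c\tau^2Lr^{N-2s}.
\]
Take $\tilde u_i:=\chi u_i+t\eta$ and $\tilde u_j:=\chi u_j$ for $j\neq i$. The right-hand side of \eqref{cut} is at most $C\eps\tau^2Lr^{N-2s}$, so \eqref{qm} yields $c\leq C\eps$.
\end{proof}

\begin{lemma}\label{blowup}
Let $z\in\SN$, $\sigma(z)=0$ and $r_j\to0$. Along a subsequence, the functions $u_i(\sigma^{-1}(r_jx))/\tau(z,r_j)$ converge in $L^2_{\rm loc}(\R^N)$ to positively homogeneous functions.
\end{lemma}

\begin{proof}
For a smooth vector field $Z$ on $\SN$ with flow $\Psi_t$, let $\Lambda(Z):=\frac d{dt}\big|_{t=0}\sum_iJ(u_i\circ\Psi_t)$. By Lemma \ref{flow} and the invariance of $u$, we have $\Lambda(Z)=\Lambda(\overline Z)$, where $\overline Z$ is the $G$-average of $Z$. The flow of $\overline Z$ preserves invariance and segregation, so $\Lambda(\overline Z)=0$ by minimality. Thus $\Lambda=0$.

Write $X=(x,y)$, $\rho=|X|$ and $V=(V_1,\dots,V_\ell)$. Let $d\mu$ be the multiple of $y^{1-2s}dX$ for which $\int|\nabla V_i|^2d\mu=\|u_i\|^2$. Recall from \cite{CS} that $V_i$ minimizes this integral among functions with trace $v_i$. Let $\Phi_t$ be the flow of $\phi(\rho)X$, where $\phi\in C_c^\infty([0,\infty))$ is constant near $0$.

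We have $\iota^{-1}(v_i\circ\Phi_t)=\omega_t\,(u_i\circ\Psi_t)$ for a smooth flow $\Psi_t$ on $\SN$ and smooth functions $\omega_t$ with $\omega_0=1$. By $\Lambda=0$ and \eqref{EL}, the function $t\mapsto\sum_iJ(\iota^{-1}(v_i\circ\Phi_t))$ has derivative zero at $t=0$. The differentiable function
\[
t\mapsto\frac12\int|\nabla(V\circ\Phi_t)|^2d\mu-\frac1p\sum_i\int_{\R^N}(v_i\circ\Phi_t)^p
\]
touches it from above at $t=0$, so it also has derivative zero there. As $2N/p=N-2s$, this means that
\begin{equation}\label{poho}
\int\Big[(N-2s)\phi|\nabla V|^2+\rho\phi'\big(|\nabla V|^2-2|\partial_\rho V|^2\big)\Big]d\mu=\int_{\R^N}\Big[(N-2s)\phi+\frac2p\rho\phi'\Big]\sum_iv_i^p .
\end{equation}

Let $\Sigma_r:=\{\rho=r,\ y>0\}$, with the surface measure induced by $\mu$, and define
\[
\mathsf H(r):=r^{2s-N-1}\int_{\Sigma_r}|V|^2,\qquad \mathsf D(r):=r^{2s-N}\Big(\int_{\{\rho<r\}}|\nabla V|^2d\mu-\int_{\{|x|<r\}}\sum_iv_i^p\Big),\qquad \mathsf N:=\frac{\mathsf D}{\mathsf H}.
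\]
The first identity in \eqref{EL} gives $\int\nabla V_i\cdot\nabla(\phi V_i)\,d\mu=\int\phi v_i^p$. We let $\phi$ tend to $1_{[0,r]}$ here and in \eqref{poho}. For a.e.\ $r$ we obtain
\[
\mathsf D=r^{2s-N}\int_{\Sigma_r}V\cdot\partial_\rho V=\frac r2\mathsf H',\qquad
\mathsf D'=2r^{2s-N}\int_{\Sigma_r}|\partial_\rho V|^2-\Big(1-\frac2p\Big)r^{2s-N}\int_{\{|x|=r\}}\sum_iv_i^p .
\]
By Lemma \ref{usc}, $\mathsf H(r)$ is comparable to $\tau(z,r)^2$, and $v_i^p\leq C\mathsf H(r)$ on $\{|x|\leq r\}$. Therefore $\mathsf N\geq-Cr^{2s}$ and
\begin{equation}\label{almgren}
\mathsf N'(r)\geq\frac{2r^{2s-N}}{\mathsf H(r)}\int_{\Sigma_r}\Big|\partial_\rho V-\frac{\mathsf N(r)}rV\Big|^2-Cr^{2s-1}.
\end{equation}
So $\mathsf N$ has a finite limit $\mathsf N_0$ at $0$, and the first term on the right of \eqref{almgren} is integrable near $0$.

It follows that $V^j(X):=V(r_jX)/\tau(z,r_j)$ is bounded in $H^1(\{\rho<R\},\mu)$ for each $R$, and that $X\cdot\nabla V^j-\mathsf N_0V^j\to0$ in $L^2(\{1/R<\rho<R\},\mu)$. Every weak limit is thus homogeneous of degree $\mathsf N_0$. The traces converge in $L^2_{\rm loc}(\R^N)$, by compactness of the trace operator. Since $\psi(r_jx)\to\psi(0)$, the lemma follows.
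\end{proof}

\begin{proposition}\label{finite}
The set $\{\mathsf u=0\}$ consists of finitely many orbits.
\end{proposition}

\begin{proof}
Otherwise there are zeros $\theta_j\to\theta_0$ of $\mathsf u$ with, say, $r_j:=\theta_j-\theta_0>0$. The opposite sign is treated in the same way. Fix $z$ with $\theta(z)=\theta_0$, and points $z_j$ with $\theta(z_j)=\theta_j$ on one geodesic through $z$ normal to $Gz$, so that $\dist(z,z_j)=r_j$. Let $\bar v_i\geq0$ be the limits given by Lemma \ref{blowup}.

The functions $b_j(x):=(\theta(\sigma^{-1}(r_jx))-\theta_0)/r_j$ converge to a function $b$, smoothly on compact subsets of $\{b>0\}$. If $\theta_0>0$, then $b(x)=2x\cdot e$ for a unit vector $e$. If $\theta_0=0$, then $b(x)=2|x^\perp|$, where $x^\perp$ is the projection onto an $n$-dimensional subspace. In both cases $b$ is homogeneous of degree one and its positive level sets are connected. The rescalings of $u_i$ are functions of $b_j$, so $\nabla\bar v_i\wedge\nabla b=0$ in $\{b>0\}$ in the sense of distributions. Thus $\bar v_i$ is a function of $b$ there, and homogeneity gives
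\[
\bar v_i=\alpha_i\,b^{\mathsf N_0}\quad\text{in }\{b>0\},\qquad\alpha_i\geq0 .
\]
Put $\rho_j:=r_j/10$. Then $\tau(z_j,\rho_j)$ is comparable to $\tau(z,r_j)$, and the rescalings of the balls $B_{3\rho_j}(z_j)$ stay in a compact subset of $\{b>0\}$. By Lemma \ref{nondeg}, some $\alpha_i$ is positive. For this $i$ and some fixed $\lambda>0$, convergence in $L^2_{\rm loc}$ gives
\[
|\{u_i<\lambda\tau(z_j,\rho_j)\}\cap B_{3\rho_j}(z_j)|=o(\rho_j^N).
\]
By Lemma \ref{degiorgi}, $u_i(z_j)>0$ for large $j$. This is a contradiction.
\end{proof}

\section{Connectedness results}\label{sec:conn}

\subsection{Orders close to an integer}

\begin{proposition}\label{near}
Let $1\leq k<N/2$ be an integer. If $|s-k|$ is small enough, then the cells of every minimizer form a chain.
\end{proposition}

\begin{proof}
Suppose that there is a sequence $s\to k$ with minimizers $u$ whose cells $U_i:=U_i(u)$ do not form a chain. We omit the index of the sequence and pass to subsequences freely. All constants are independent of $s$. A bar marks objects of order $k$; for instance, $\bar\cC$ and $\bar J$ are the functionals for $s=k$. By Proposition \ref{high}, $u_i\in\cH(U_i)$ solves the equation in $U_i$.

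\smallskip
\emph{Step 1: the limit.} By Proposition \ref{high}, $\bar c_*$ is an infimum over smooth segregated tuples. Hence $\limsup c_*\leq\bar c_*$, and the numbers $\|u_i\|^2=|u_i|_p^p$ are bounded above and away from zero. We apply Lemma \ref{compact} with a fixed order slightly below $k$. This gives $u_i\to\bar u_i\neq0$ in $L^r$ for some $r>\bar p$. The convergence is also locally uniform outside $\cZ$, by the one-dimensional Sobolev embedding.

Fatou's lemma for the expansion in spherical harmonics shows that the norms are lower semicontinuous along the sequence. So $\sum_i\bar\cC(\bar u_i)\leq\liminf c_*\leq\bar c_*$. Equality must hold, so the norms converge and $\bar u$ is a minimizer of order $k$. By Proposition \ref{high}, after relabeling its cells form a chain $\Omega_1,\dots,\Omega_\ell$, with interfaces at $a_1<\dots<a_{\ell-1}$. By Lemma \ref{hopf} we may assume that $\bar u_i>0$ in $\Omega_i$, and $\partial_\theta^k\bar u_i\neq0$ on $\partial\Omega_i$.

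The functions $W_i:=|u_i|^{p-2}$ are bounded in $L^\varrho$ for some $\varrho>N/(2k)$. So there is $\nu>0$ such that
\begin{equation}\label{small}
\int W_i\phi^2\leq\tfrac12\|\phi\|^2\qquad\text{whenever }|\{\phi\neq0\}|\leq\nu .
\end{equation}
Suppose that $u_i=v+\phi$, where $v\phi=0$, $\phi\in\cH(U_i)$ and $|\{\phi\neq0\}|\leq\nu$. Testing the equation with $\phi$ gives $\langle u_i,\phi\rangle=|\phi|_p^p\leq\frac12\|\phi\|^2$. In particular, $\|v\|^2\leq\|u_i\|^2+\|\phi\|^2$ and $|v|_p^p\geq|u_i|_p^p-\|\phi\|^2$. Therefore
\begin{equation}\label{remove}
\|\phi\|^2\leq2|\langle v,\phi\rangle|,\qquad\text{and}\qquad\cC(v)\leq\cC(u_i)+C\|\phi\|^2\quad\text{if $\|\phi\|$ is small.}
\end{equation}

\smallskip
\emph{Step 2: the singular orbits.} Fix $t_0\in(0,a_1)$ such that $T:=\{\theta<t_0\}$ has volume at most $\nu$. We claim that eventually $u_1$ has no zero with $0<\theta\leq t_0$. If it has, let $\delta$ be the largest such value of $\theta$. Then $\delta\to0$ by Step 1.

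For $i\neq1$, $u_i$ vanishes on $\{\delta<\theta<t_0\}$. So $\phi_i:=1_Tu_i$ belongs to $\cH(U_i)$, and its support stays at a fixed distance from that of $v_i:=u_i-\phi_i$. By \eqref{offdiag},
\[
|\langle v_i,\phi_i\rangle|\leq C|\phi_i|_1\leq C\delta^{n(1-1/p)}\|\phi_i\| .
\]
Since $2-2/p=1+2s/N$, \eqref{remove} gives $\cC(v_i)\leq\cC(u_i)+o(\delta^n)$.

By \eqref{small}, there is $\xi\in\cH(T)$ with
\[
\langle\xi,\phi\rangle-\int W_1\xi\phi=J'(u_1)\phi\qquad\text{for all }\phi\in\cH(T).
\]
It satisfies $\cC'(u_1)\xi=J'(u_1)\xi\geq\frac12\|\xi\|^2$, and so $\|\xi\|\leq C$. As $p>2$, the second derivative of $\cC$ is bounded on a ball of fixed radius around $u_1$. Hence $\cC(u_1-t\xi)\leq\cC(u_1)-c\|\xi\|^2$ for a fixed small $t>0$. The tuple $(u_1-t\xi,v_2,\dots,v_\ell)$ is segregated, so minimality forces $\|\xi\|^2=o(\delta^n)$.

On the other hand, $\hat u:=u_1-\xi$ solves $\Ps\hat u=W_1\hat u$ in $T$. By Lemma \ref{interior}, $\hat u\to\bar u_1$ uniformly on $\{\theta\leq t_0/2\}$, where $\bar u_1\geq c>0$. Since $u_1(\delta)=0$, it follows that $|\xi(\delta)|\geq c/2$. The trace theorem for $H^{3/4}(\R^n)$ on the unit sphere gives, after scaling, $\delta^n\xi(\delta)^2\leq C\|\xi\|^2$. This contradiction proves the claim. The same argument applies to $u_\ell$ near $\theta=\pi/2$.

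Consequently, each $U_i$ has a component $S_i$ which is a shell of the same type as $\Omega_i$, and whose boundary orbits converge to those of $\Omega_i$. We have
\[
R:=\SN\smallsetminus\bigcup_{i=1}^\ell S_i=\bigcup_{i=1}^{\ell-1}\{b_i\leq\theta\leq b_i'\},\qquad b_i,b_i'\to a_i .
\]
From now on $\delta:=\max_i(b_i'-b_i)$. It tends to zero, and it is positive because the $U_i$ do not form a chain.

\smallskip
\emph{Step 3: the other components save only $o(\delta)$.} Let $v_i:=1_{S_i}u_i$. We show that
\begin{equation}\label{islands}
\cC(v_i)\leq\cC(u_i)+o(\delta).
\end{equation}
Fix $i$, and write $v:=v_i$, $\phi:=u_i-v$ and $d:=\dist(\cdot,\partial S_i)$. Lemma \ref{hardy} applies to these functions, and $\phi$ vanishes outside $R$. We first claim that
\begin{equation}\label{growth}
\int_{\{d<r\}}v^2d^{-2s}\leq C(r+\|\phi\|^2)\qquad\text{for all }r>0 .
\end{equation}
By Lemma \ref{hardy}, it suffices to consider small $r$. Let $\Phi_t$ be the flow of a fixed invariant field that vanishes near $\cZ$ and equals the outward field $\pm\partial_\theta$ near $\partial\Omega_i$. Then $e:=v\circ\Phi_r-v$ belongs to $\cH(S_i)$, and $e=-v$ on $\{d<r\}$. Testing the equation for $u_i$ with $e$, we get
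\[
\|e\|^2=\|v\circ\Phi_r\|^2-\|v\|^2-2\int|v|^{p-2}ve+2\langle\phi,e\rangle .
\]
As $v$ is uniformly bounded on the support of the field,
\[
p\int|v|^{p-2}ve=|v\circ\Phi_r|_p^p-|v|_p^p+O(|e|_2^2).
\]
Also $|e|_2^2\leq Cr$, because $v$ is bounded in $H^{1/2}$. Lemma \ref{flow} now gives $\|e\|^2\leq Cr+2\|\phi\|\|e\|$. Applying Lemma \ref{hardy} to $e$, we obtain \eqref{growth}.

Put $\alpha:=|v|d^{-s}$ and $\beta:=|\phi|d^{-s}$. Then $|\beta|_2\leq C\|\phi\|$ and $|\beta|_1\leq C\delta^{1/2}\|\phi\|$. Let $\theta$ correspond to a point $z\in S_i$ and $\theta'$ to an orbit in $R$, and write $d,d'$ for their distances to $\partial S_i$. Then $|\theta-\theta'|\geq d+d'$, and the integral of $|z-\zeta|^{-N-2s}$ over that orbit is at most $C|\theta-\theta'|^{-1-2s}$. By \eqref{offdiag},
\[
|\langle v,\phi\rangle|\leq C|s-k|\iint\alpha(\theta)\beta(\theta')\frac{d^sd'^s}{(d+d')^{1+2s}}\,w(\theta)\,d\theta\,d\theta' .
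\]
The kernel is at most $1/(d+d')$, which defines a bounded form on $L^2(0,\infty)$ by Hilbert's inequality. This justifies the use of \eqref{offdiag} by density. Together with \eqref{growth}, it also shows that the region $d<\delta$ contributes at most $C(\delta^{1/2}+\|\phi\|)\|\phi\|$ to the double integral.

For $r=2^j\delta$ with $j\geq0$, \eqref{growth} and the Cauchy--Schwarz inequality give
\[
\int_{\{r\leq d<2r\}}\alpha\leq Cr\big(1+\delta^{-1/2}\|\phi\|\big).
\]
The sum of $r^{1+s}d'^s(r+d')^{-1-2s}$ over these $r$ is bounded independently of $d'$. So the region $d\geq\delta$ contributes at most $C(1+\delta^{-1/2}\|\phi\|)|\beta|_1$. Altogether, by \eqref{remove},
\[
\|\phi\|^2\leq2|\langle v,\phi\rangle|\leq C|s-k|\big(\delta^{1/2}+\|\phi\|\big)\|\phi\| .
\]
Hence $\|\phi\|^2\leq C|s-k|^2\delta$, and \eqref{islands} follows from \eqref{remove}.

\smallskip
\emph{Step 4: closing the largest gap.} We may assume that $\delta=b_i'-b_i$ for a fixed $i$. Let $\Phi_t$ now be the flow of an invariant field that is supported near $\{\theta=a_i\}$ and equals $\partial_\theta$ in a smaller neighborhood of this orbit. Put $f(t):=\cC(v_i\circ\Phi_t)$. By Lemma \ref{flow}, $|f''|\leq C$ on $[-1,1]$.

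The tuple $(v_1,\dots,v_\ell)$ remains segregated if $v_i$ is replaced by $v_i\circ\Phi_{-\delta}$. So minimality and \eqref{islands} give $f(-\delta)\geq f(0)-o(\delta)$, whence $f'(0)\leq o(1)$. Thus $f(t)\leq f(0)+o(1)+Ct^2$ for $t\in(0,1)$. Letting $s\to k$, we find
\begin{equation}\label{flat}
\bar\cC(\bar u_i\circ\Phi_t)\leq\bar\cC(\bar u_i)+Ct^2 .
\end{equation}
For small $t>0$, the function $e:=\bar u_i\circ\Phi_t-\bar u_i$ is an admissible test function for the equation of order $k$ in $\Omega_i$. It satisfies $|e|_2\leq Ct$, and it equals $-\bar u_i$ on $\{a_i-t<\theta<a_i\}$, where $\bar u_i\geq c(a_i-\theta)^k$. By Lemma \ref{hardy} with $s=k$, its squared norm is at least $ct$. Therefore
\[
\bar\cC(\bar u_i\circ\Phi_t)-\bar\cC(\bar u_i)\geq\bar J(\bar u_i+e)-\bar J(\bar u_i)\geq ct-C|e|_2^2\geq ct-Ct^2 .
\]
For small $t$ this contradicts \eqref{flat}.
\end{proof}

\subsection{Two cells and $m=n$}

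\begin{proposition}\label{two}
If $s\in(0,1)$, $\ell=2$ and $m=n$, then both components of every minimizer are monotone in $\theta$.
\end{proposition}

\begin{proof}
For an invariant function $f$, let $f^*$ be the equimeasurable invariant function that is nonincreasing in $\theta$. We first recall the isoperimetric inequality for symmetric log-concave weights, cf.\ \cite{Bob}. Define $I(|\{\theta<t\}|):=w(t)$. The function $I$ vanishes at both ends of $[0,|\SN|]$. It is strictly concave, since its derivative is $w'/w$, and it is symmetric, since $m=n$. Its periodic extension is therefore even and subadditive, strictly so when neither argument is a period.

The volume of a finite union of shells with boundary orbits $t_1,\dots,t_j$ equals $\sum_i\pm|\{\theta<t_i\}|$ modulo $|\SN|$. So its perimeter is at least the value of $I$ at its volume, with strict inequality if $j\geq2$. The usual proof of the Pólya--Szegő inequality by the coarea formula now gives
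\begin{equation}\label{PS}
|\nabla f^*|_2\leq|\nabla f|_2\qquad\text{for invariant }f\in C^1(\SN).
\end{equation}
Equality requires almost every level set to consist of at most one orbit, so that $f$ is monotone.

The function $\varphi$ in \eqref{symbol} is holomorphic on $\mathbb C\smallsetminus(-\infty,-\lambda_0]$, continuous up to both sides of the slit, and $O(|\lambda|^s)$ at infinity. For $t=\lambda_0+\beta^2$ with $\beta>0$, the reflection formula gives
\[
\rho(t):=\frac{\operatorname{Im}\varphi(-t+\mathrm i0)}{\pi t}=\frac{|\Gamma(\frac12+s+\mathrm i\beta)|^2\sin(\pi s)\sinh(\pi\beta)}{\pi^2t}>0 .
\]
Cauchy's formula for $(\varphi(\lambda)-\varphi(0))/\lambda$ yields $\varphi(\lambda)=\varphi(0)+\int_{\lambda_0}^\infty\frac\lambda{\lambda+t}\rho(t)\,dt$. Consequently,
\[
\|v\|^2=\varphi(0)|v|_2^2+\int_{\lambda_0}^\infty\mathcal E_t(v)\rho(t)\,dt,\qquad \mathcal E_t(v):=\min_{f\in H^1(\SN)}\big(t^{-1}|\nabla f|_2^2+|f-v|_2^2\big).
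\]
For bounded invariant $v$, the minimum is attained at the invariant $C^1$-function $f_t:=t(t-\Delta_g)^{-1}v$. By \eqref{PS} and $|f_t^*-v^*|_2\leq|f_t-v|_2$, we get $\mathcal E_t(v^*)\leq\mathcal E_t(v)$, and hence $\|v^*\|\leq\|v\|$. If equality holds, then $f_t$ is monotone for a.e.\ $t$, and so is $v=\lim_{t\to\infty}f_t$.

Let $(u_1,u_2)$ be a minimizer, with $u_i\geq0$. Since $|\{u_1>0\}|+|\{u_2>0\}|\leq|\SN|$, the pair $(u_1^*(\theta),u_2^*(\frac\pi2-\theta))$ is segregated. By minimality, $\|u_i^*\|=\|u_i\|$ for $i=1,2$.
\end{proof}

\section{Optimal partitions}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{T1}]
$(i)$ Minimizers exist by Lemma \ref{basic}. By Propositions \ref{high} and \ref{cont}, their cells form optimal partitions, and the infimum \eqref{OP} equals $c_*$. The union of these cells is dense. For $s\notin\mathbb N$ this follows from Lemma \ref{basic}$(ii)$, and for $s\in\mathbb N$ from Proposition \ref{high}.

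Now let $\{U_1,\dots,U_\ell\}$ be any optimal partition, and let $u_i$ be any least energy solution in $U_i$. Then $u$ is a minimizer and $U_i(u)\subset U_i^\circ$. The open sets $U_i^\circ$ are disjoint and $\bigcup_jU_j(u)$ is dense, so $U_i^\circ\subset\overline{U_i(u)}$. Hence
\begin{equation}\label{identify}
U_i^\circ=U_i(u),\qquad i=1,\dots,\ell,
\end{equation}
and $(i)$ follows.

$(ii)$ We may assume that $u_i\geq0$. By Proposition \ref{cont}, $U_i(u)=\{u_i>0\}$. By Proposition \ref{finite}, these sets cover $\SN$ up to finitely many orbits. As each $U_i(u)$ is the interior of a closed set, none of these orbits lies in $\cZ$, and none has the same cell on both sides. This gives the chain.

Let $S\subset U_i(u)$ be one of its shells, and project from a point of another cell. The other shells in $U_i(u)$ are at a positive distance from $S$. So $\iota(1_Su_i)$ solves a Dirichlet problem for $(-\Delta)^s$ with bounded right-hand side in the bounded smooth domain $\sigma(S)$. Such solutions belong to $C^{0,s}(\R^N)$ by \cite[Proposition 1.1]{RS}. Comparison with the Poisson integral in an interior tangent ball gives $u_i\geq c\dist(\cdot,\partial S)^s$ in $S$, so the exponent cannot be improved.
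\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{identify}, it suffices to consider the cells of a minimizer. Case $(a)$ is Proposition \ref{near}. In case $(b)$, the two cells are connected by Propositions \ref{cont} and \ref{two}, so they form a chain by Theorem \ref{T1}$(ii)$. The last assertion is Lemma \ref{chains}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The convergence argument is that of \cite{CSS,CFS}. Minimizers belong to every $\mathcal N_\eta$, so $\frac sN\sum_i\|u_i^\nu\|^2\leq c_*$. Along a subsequence, $u_i^\nu\to u_i$ weakly in $\cH$ and strongly in $L^p$. The identities defining $\mathcal N_\eta$ give
\[
\|u_i^\nu\|^2\leq|u_i^\nu|_p^p,\qquad \int|u_j^\nu|^{a_{ij}}|u_i^\nu|^{b_{ij}}\leq\frac C{|\eta_{ij}^\nu|}.
\]
Thus $u$ is segregated, $\|u_i\|^2\leq|u_i|_p^p$, and $u_i\neq0$ by the Sobolev inequality. Hence
\[
c_*\leq\sum_i\cC(u_i)\leq\frac sN\sum_i\|u_i\|^2\leq\liminf_{\nu\to\infty}\frac sN\sum_i\|u_i^\nu\|^2\leq c_* .
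\]
So the convergence is strong and $u$ is a minimizer. The remaining assertions follow from Propositions \ref{high} and \ref{cont} and from Theorem \ref{T1}$(ii)$.
\end{proof}

\begin{remark}\label{groups}
For $s\in(0,1)$, the proof of Theorem \ref{T1}$(i)$ involves the group only through Lemmas \ref{compact} and \ref{basic} and Section \ref{sec:reg} up to Proposition \ref{cont}. These use only that $G$ is a closed subgroup of $O(N+1)$ without finite orbits. So Theorem \ref{T1}$(i)$ holds for every such group when $s\in(0,1)$, and the least energy solutions in the cells are continuous on $\SN$.
\end{remark}

\appendix
\section{On least energy solutions of integer order}

We combine Pólya's classical factorization of disconjugate operators with a standard comparison argument for higher-order problems, cf.\ \cite{GGS}.

\begin{lemma}\label{hopf}
Let $s=k\in\mathbb N$, and let $u$ be a least energy solution in a shell $S$. Then $u\in C^{2k}(\overline S)$, $u$ has no zeros in $S$, and $\partial_\theta^ku\neq0$ on $\partial S$.
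\end{lemma}

\begin{proof}
By symmetry we may assume that $\theta(\overline S)=[a,b]$ with $0\leq a<b<\pi/2$. Let $F\geq0$ be a nonzero invariant Hölder continuous function on $\overline S$, and let $f\in\cH(S)$ solve $\mathscr P^kf=F$ in $S$. By interior regularity and the ordinary differential equation near $\partial S$, we have $f\in C^{2k}(\overline S)$. We claim that $f>0$ in $S$ and $\partial_\theta^kf\neq0$ on $\partial S$.

We have $\mathscr P^k=L_k\cdots L_1$, where $L_j:=-\Delta_g+(\frac N2+j-1)(\frac N2-j)$. The zeroth-order coefficient is positive, so there is a positive smooth invariant solution $h_j$ of $L_jh_j=0$ near $\{\theta\leq b\}$. On invariant functions,
\[
L_jv=-\frac1{wh_j}\big(wh_j^2(v/h_j)'\big)'.
\]
For $j=1,\dots,k$ define
\[
y_{2j-2}:=\frac{L_{j-1}\cdots L_1f}{h_j},\qquad y_{2j-1}:=wh_j^2\,y_{2j-2}',
\]
and let $y_{2k}:=F$. On $(a,b)$, each $y_j'$ equals $y_{j+1}$ times a continuous function without zeros. In particular, no $y_j$ vanishes identically.

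Let $\nu_j$ be the number of sign changes of $y_j$ in $(a,b)$, and let $e_j$ be the number of endpoints at which $y_j$ vanishes. The mean value theorem gives
\begin{equation}\label{rolle}
\nu_{j+1}\geq\nu_j+e_j-1,\qquad 0\leq j<2k .
\end{equation}
On $\partial S$ the functions $y_0,\dots,y_{k-1}$ vanish. If $a=0$, then $y_1,y_3,\dots,y_{2k-1}$ vanish at $a$. So $\sum_{j<2k}e_j\geq2k$, while $\nu_{2k}=0$. Summing \eqref{rolle}, we see that $\nu_0=0$, that there are no further zeros at the endpoints, and that equality holds in \eqref{rolle} for every $j$.

Thus $y_k\neq0$ on $\partial S$, which means that $\partial_\theta^kf\neq0$ there. Also $f(0)\neq0$ if $a=0$. A zero of $y_0$ in $(a,b)$ would now give $\nu_1\geq e_0+1$, contrary to equality in \eqref{rolle}. Finally, $\int Ff=\|f\|^2>0$, so $f>0$. This proves the claim.

By Lemmas \ref{interior} and \ref{compact} and the one-dimensional Sobolev embedding, $u$ is Hölder continuous on $\overline S$. Let $f$ correspond to $F=|u|^{p-1}$. If $u$ changed sign, the claim applied to $f\pm u$ would give $f>|u|$ in $S$. Then
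\[
\|f\|^2=\int|u|^{p-1}f\leq|u|_p^{p-1}|f|_p<|u|_p^{p-2}|f|_p^2=\frac{\|u\|^2}{|u|_p^2}\,|f|_p^2 ,
\]
that is, $\cC(f)<\cC(u)$, which is impossible. So $u=\pm f$, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.

\bibitem{AC} H. W. Alt and L. A. Caffarelli, Existence and regularity for a minimum problem with free boundary, \emph{J. Reine Angew. Math.} 325 (1981).

\bibitem{Bec} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, \emph{Ann. of Math.} 138 (1993).

\bibitem{Bob} S. Bobkov, Extremal properties of half-spaces for log-concave distributions, \emph{Ann. Probab.} 24 (1996).

\bibitem{CKL} L. A. Caffarelli, A. L. Karakhanyan and F.-H. Lin, The geometry of solutions to a segregation problem for nondivergence systems, \emph{J. Fixed Point Theory Appl.} 5 (2009).

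\bibitem{CS} L. Caffarelli and L. Silvestre, An extension problem related to the fractional Laplacian, \emph{Comm. Partial Differential Equations} 32 (2007).

\bibitem{CFS} H. A. Chang-Lara, J. C. Fernández and A. Saldaña, Fractional $Q$-curvature on the sphere and optimal partitions, arXiv:2504.16882 (2025). Statement numbers refer to the arXiv version.

\bibitem{ClFS} M. Clapp, J. C. Fernández and A. Saldaña, Critical polyharmonic systems and optimal partitions, arXiv:2105.03754 (2021).

\bibitem{CP} M. Clapp and A. Pistoia, Yamabe systems and optimal partitions on manifolds with symmetries, arXiv:2107.10896 (2021).

\bibitem{CSS} M. Clapp, A. Saldaña and A. Szulkin, Phase separation, optimal partitions, and nodal solutions to the Yamabe equation on the sphere, \emph{Int. Math. Res. Not.} (2021).

\bibitem{CTV} M. Conti, S. Terracini and G. Verzini, Nehari's problem and competing species systems, \emph{Ann. Inst. H. Poincaré Anal. Non Linéaire} 19 (2002).

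\bibitem{CMR} G. Covi, K. Mönkkönen and J. Railo, Unique continuation property and Poincaré inequality for higher order fractional Laplacians with applications in inverse problems, arXiv:2001.06210 (2020).

\bibitem{DST} D. De Silva and S. Terracini, Segregated configurations involving the square root of the Laplacian and their free boundaries, \emph{Calc. Var. Partial Differential Equations} 58 (2019).

\bibitem{GGS} F. Gazzola, H.-C. Grunau and G. Sweers, \emph{Polyharmonic Boundary Value Problems}, Lecture Notes in Math. 1991, Springer, 2010.

\bibitem{Gon} M. d. M. González, Recent progress on the fractional Laplacian in conformal geometry, in \emph{Recent Developments in Nonlocal Theory}, De Gruyter, 2018.

\bibitem{HV} E. Hebey and M. Vaugon, Sobolev spaces in the presence of symmetries, \emph{J. Math. Pures Appl.} 76 (1997).

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.

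\bibitem{RS} X. Ros-Oton and J. Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary, \emph{J. Math. Pures Appl.} 101 (2014).

\bibitem{TZ} G. Tortone and A. Zilio, Regularity results for segregated configurations involving fractional Laplacian, arXiv:1901.01196 (2019).

\end{thebibliography}

\end{document}
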